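\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Well-founded and Well-pointed Coalgebras: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek, Milius, Moss and Sousa proved that initial algebras coincide with
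final well-founded coalgebras, and they described final coalgebras, initial
algebras and initial iterative algebras as collections of well-pointed
coalgebras. We give short proofs of these theorems under the original or
weaker hypotheses. For an arbitrary set functor the first theorem follows
from the Knaster--Tarski theorem and the gluing of two functions: no
ordinals, no choice and no modification of the functor are needed. In locally
finitely presentable categories Zorn's lemma is used instead. The three
descriptions by well-pointed coalgebras are instances of one short argument.
\end{abstract}

\maketitle

\section{Introduction}

An endofunctor $H$ specifies both a type of data and a type of systems. Its
initial algebra supports definitions by recursion, and its final coalgebra
collects the behaviors of systems. For $HX=X\times X+1$, for instance, these
are the finite binary trees and all binary trees, respectively. A finite tree
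can also be viewed as a system, one that satisfies an induction principle.
Coalgebras with such a principle are called \emph{well-founded}, following
Osius~\cite{O} and Taylor~\cite{Ta1}.

Ad\'amek, Milius, Moss and Sousa~\cite{AMMS} proved that
\begin{equation}\label{main}
\text{initial algebra}=\text{final well-founded coalgebra}
\end{equation}
holds for \emph{every} set functor. They also proved it for endofunctors
preserving finite intersections on locally finitely presentable categories
with a simple initial object. For functors preserving intersections they then
showed that the elements of the final coalgebra are the \emph{well-pointed}
coalgebras, those pointed coalgebras which have neither proper subobjects nor
proper quotients. The well-founded ones among them form the initial algebra,
and for finitary set functors the finite ones form the initial iterative
algebra. This paper proves all of these statements.

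The hard part of \cite{AMMS} is~\eqref{main}. The proof there uses the
transfinite initial chain, a transfinite chain of subobjects, and a
coreflection onto well-founded coalgebras. An arbitrary set functor is then
replaced by its Trnkov\'a closure~\cite{Tr}. That replacement can change
which coalgebras are well-founded \cite[Example~2.47]{AMMS}, so a further
argument is needed to return to the given functor. Later work has improved
the underlying recursion theorem. Ad\'amek, Milius and Moss \cite{AMM20},
\cite[Chapter~8]{AMM25} prove it for functors preserving monomorphisms and
deduce the case of all set functors. Taylor~\cite{Ta2} and Ad\'amek, Milius
and Moss~\cite{AMM21} show how Pataraia's fixed point theorem can replace
transfinite iteration, again for functors preserving monomorphisms. All
proofs of the general set-based case that we know pass through such a functor
and take unions of chains or of directed families.

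Our main contribution is a direct proof for set functors
(Theorem~\ref{T-set}). We obtain the graph of the recursively defined
function as a fixed point in the lattice of relations, and show by one
induction that it is a function. This is the textbook proof of Dedekind's
recursion theorem, in the form with total functions used for well-founded
relations by Harrison~\cite{Ha} and in Isabelle/HOL~\cite{NPS}. It does not
apply as it stands, because a state of a coalgebra need not have a definite
set of successors. The missing step is to glue two functions along their
common part, a device related to Trnkov\'a's proof that set functors preserve
nonempty finite intersections. Equation~\eqref{main} for set functors then
takes only Sections \ref{S-ind}, \ref{S-set} and~\ref{S-ini}.

The rest of the paper shortens known arguments. The calculus of inductive
subobjects in Section~\ref{S-ind} and the deduction in Section~\ref{S-ini}
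follow Taylor \cite{Ta1,Ta2}. Section~\ref{S-lfp} adapts
\cite{Ta2,AMM21,CUV}, with Zorn's lemma in place of Pataraia's theorem. We
claim no novelty for the resulting weakening of ``finite intersections'' to
``monomorphisms''. Section~\ref{S-wp} keeps two ideas of~\cite{AMMS}: simple
quotients, and the fact that an element of a simple coalgebra is determined
by the subcoalgebra it generates. It does without the reflection onto simple
coalgebras and the naturality of the well-pointed modification, and it proves
the three descriptions at once. No result of \cite{AMMS} is assumed.

\section{Well-founded coalgebras}\label{S-wf}

We prove \eqref{main} in two settings. Only the recursion theorem needs a
separate proof for each.

\begin{assumption}\label{A-wf}
In this section $H$ is an endofunctor of a category $\A$, and one of the
following holds:
\begin{itemize}
\item[(S)] $\A=\Set$, and $H$ is arbitrary;
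\item[(L)] $\A$ is locally finitely presentable, its initial object $0$ is
simple (every morphism $0\to A$ is monic), and $H$ preserves monomorphisms.
\end{itemize}
\end{assumption}

A functor preserving finite intersections preserves monomorphisms, so (L)
includes the setting of \cite[Theorem~2.38]{AMMS}.

\begin{remark}\label{R-facts}
We use the following standard facts. A monotone map on a complete lattice has
a least pre-fixed point, which is a fixed point
(Knaster--Tarski~\cite{Tar}). The structure of an initial algebra is
invertible (Lambek~\cite{La}). Colimits of coalgebras are formed in $\A$. A
locally finitely presentable category is complete, cocomplete, wellpowered
and cowellpowered, and has (strong epi, mono)-factorizations. In it, directed
colimits commute with finite limits, and the colimit of a directed family of
subobjects of $A$ is a subobject of $A$ \cite[1.56--1.62]{AR}.
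\end{remark}

\subsection{Inductive subobjects}\label{S-ind}

By a \emph{subcoalgebra} we mean a coalgebra homomorphism carried by a
monomorphism, and by a \emph{quotient} one carried by a strong epimorphism.
Either is \emph{proper} if it is not invertible.

\begin{definition}
A subcoalgebra $m\colon(S,s)\to(A,a)$ is \textbf{cartesian} if
\[
\begin{CD}
S @>s>> HS\\
@VmVV @VVHmV\\
A @>>a> HA
\end{CD}
\]
is a pullback. A coalgebra is \textbf{well-founded} if none of its proper
subcoalgebras is cartesian.
\end{definition}

\begin{notation}
Let $m\colon S\to A$ be a subobject. For $x\colon X\to A$ we write $x\in S$
if $x$ factors through~$m$. For $t\colon X\to HA$ we write $t\in HS$ if $t$
factors through $Hm$, which need not be monic. Given a coalgebra
$a\colon A\to HA$, let $\nx S$ be the inverse image under $a$ of the image
of~$Hm$. The operator $\nx$ is monotone on the complete lattice of subobjects
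of $A$.
\end{notation}

\begin{definition}
A subobject $S$ of a coalgebra $(A,a)$ is \textbf{inductive} if, for all
$x\colon X\to A$,
\[a\cdot x\in HS\quad\text{implies}\quad x\in S.\]
\end{definition}

This is equivalent to $\nx S\le S$. Indeed, under (L) the subobject $\nx S$
is the pullback of $Hm$ along $a$. Under (S) it is $\{x\in A: a(x)\in HS\}$,
and it suffices to test ordinary elements $x\colon 1\to A$.

\begin{example}
Coalgebras for the power-set functor are graphs. A set of vertices is
inductive if it contains each vertex whose successors all belong to it.
\end{example}

\begin{lemma}\label{L-ind}
A coalgebra $(A,a)$ is well-founded iff $A$ is its only inductive subobject.
\end{lemma}

\begin{proof}
Cartesian subcoalgebras are inductive by the pullback property. Conversely,
it suffices to show that the least inductive subobject $m\colon S\to A$ is a
cartesian subcoalgebra. By Knaster--Tarski, $S=\nx S$. If $Hm$ is monic, this
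says that $S$ is the pullback of $Hm$ along~$a$. Otherwise we are in case (S)
with $S=\emptyset$, since injections with nonempty domain split. Then
$\nx S=\emptyset$ says that this pullback is empty, so again it is $S$.
\end{proof}

\begin{lemma}\label{L-hom}
Let $f\colon(A,a)\to(B,b)$ be a homomorphism with $(A,a)$ well-founded. Then
$f\in S$ for every inductive subobject $S$ of $(B,b)$.
\end{lemma}

\begin{proof}
If $a\cdot x\in H(f^{-1}S)$, then $b\cdot f\cdot x=Hf\cdot a\cdot x\in HS$,
hence $f\cdot x\in S$. So $f^{-1}S$ is inductive, and therefore it is all
of $A$.
\end{proof}

\begin{corollary}\label{C-closed}
Coproducts and quotients of well-founded coalgebras are well-founded. If
$(A,a)$ is well-founded, so is $(HA,Ha)$.
\end{corollary}

\begin{proof}
Let $S$ be an inductive subobject of the coalgebra in question, and apply
Lemma~\ref{L-hom}. In the first two cases the coproduct injections, or the
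strong epimorphism, factor through $S$. Hence $S$ is not proper. In the last
case $a\in S$, since $a\colon(A,a)\to(HA,Ha)$ is a homomorphism. Applying $H$
gives $Ha\cdot\id_{HA}\in HS$, and so $\id_{HA}\in S$.
\end{proof}

\subsection{Recursive coalgebras for set functors}\label{S-set}

\begin{definition}
A \textbf{solution} of a coalgebra $(A,a)$ in an algebra $b\colon HB\to B$ is
a morphism $h\colon A\to B$ with $h=b\cdot Hh\cdot a$. The coalgebra is
\textbf{recursive} if it has exactly one solution in each algebra.
\end{definition}

\begin{theorem}\label{T-set}
For every set functor, well-founded coalgebras are recursive.
\end{theorem}

\begin{proof}
Let $(A,a)$ be well-founded and let $b\colon HB\to B$ be an algebra. If
$B=\emptyset$, then $H\emptyset=\emptyset$. In that case $\emptyset$ is
inductive, so $A=\emptyset$ and the claim is trivial. Assume
$B\ne\emptyset$. For any function $h\colon A\to B$ put
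$h'=b\cdot Hh\cdot a$. For a subset $m\colon S\hookrightarrow A$, the
equation $h\cdot m=k\cdot m$ implies $Hh\cdot Hm=Hk\cdot Hm$. Therefore:
\begin{equation}\label{local}
\text{if $a(x)\in HS$ and $h,k$ agree on $S$, then $h'(x)=k'(x)$.}
\end{equation}

(1) Uniqueness. By \eqref{local}, the set on which two solutions agree is
inductive, so it is $A$.

(2) Existence. Call $(x,y)$ \emph{derivable} from a relation
$R\subseteq A\times B$ if there are $S\subseteq A$ and $h\colon A\to B$ with
\[
a(x)\in HS,\qquad (z,h(z))\in R\ \text{ for all } z\in S,\qquad y=h'(x).
\]
This condition is monotone in $R$. By Knaster--Tarski, some relation $R$
consists of exactly the pairs derivable from it. Let $D$ be the set of all
$x$ that $R$ relates to exactly one element of $B$. Let $d\colon A\to B$ take
that value on $D$, and some fixed value elsewhere.

Suppose that $a(x)\in HD$. Then $(x,d'(x))\in R$, as witnessed by $D$ and
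$d$. Consider any pair $(x,y)\in R$, witnessed by $S$ and $h$. The functions
$h$ and $d$ agree on $S\cap D$. Hence the function $k$ that equals $d$ on $D$
and $h$ elsewhere agrees with $h$ on all of $S$. Applying \eqref{local} to
$S$ and then to $D$, we get
\[y=h'(x)=k'(x)=d'(x).\]
Thus $a(x)\in HD$ implies $x\in D$ and $d(x)=d'(x)$. In particular $D$ is
inductive, so $D=A$. Now $a(x)\in HD$ holds for every $x$, and hence $d=d'$.
\end{proof}

\begin{remark}
There may be no least $S$ with $a(x)\in HS$. For example, let $HX$ consist of
the sequences in $X$ modulo eventual equality. The class of an injective
sequence lies in $HS$ for each of its tails $S$, but not in $H\emptyset$. The
function $k$ above lets us compare $S$ and $D$ without knowing anything about
$H(S\cap D)$. For this reason the value of $H$ at $\emptyset$ causes no
difficulty.
\end{remark}

\subsection{Recursive coalgebras in locally finitely presentable
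categories}\label{S-lfp}

In this subsection we assume (L). Let $m\colon(M,\mu)\to(A,a)$ be a
subcoalgebra, and let $p\colon\nx M\to A$ and $g\colon\nx M\to HM$ be the
pullback projections. There is a unique $j\colon M\to\nx M$ with $p\cdot j=m$
and $g\cdot j=\mu$. The structure $Hj\cdot g$ makes $p$ and $j$
homomorphisms, so $\nx M$ is a subcoalgebra containing $M$. Moreover, the
colimit of a chain of subcoalgebras is a subcoalgebra, which we call its
\emph{union}. For the empty chain this holds because $0$ is simple.

\begin{lemma}\label{L-zorn}
Let $\PP$ be a set of subcoalgebras of a well-founded coalgebra $A$, closed
under $\nx$ and under unions of chains, including the empty chain. Then
$A\in\PP$.
\end{lemma}

\begin{proof}
By Zorn's lemma $\PP$ has a maximal member $M$. From $M\le\nx M\in\PP$ we get
$\nx M=M$, so $M=A$.
\end{proof}

\begin{theorem}\label{T-lfp}
Under \textup{(L)}, well-founded coalgebras are recursive.
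\end{theorem}

\begin{proof}
Given a well-founded coalgebra and an algebra $(B,b)$, let $\PP$ consist of
the subcoalgebras having exactly one solution in $(B,b)$. We check the
hypotheses of Lemma~\ref{L-zorn}. Note that solutions restrict to solutions
along homomorphisms.

The solutions $h_i$ of the members of a chain in $\PP$ are compatible, by
uniqueness. A morphism from the colimit to $B$ is a solution iff all of its
restrictions are, that is, iff it is the morphism induced by the $h_i$. So
the union lies in $\PP$.

Let $M\in\PP$ have the solution $h$. Any solution $k$ of $\nx M$ satisfies
$k\cdot j=h$, and hence $k=b\cdot Hk\cdot Hj\cdot g=b\cdot Hh\cdot g$.
Conversely, $k=b\cdot Hh\cdot g$ satisfies $k\cdot j=b\cdot Hh\cdot\mu=h$,
and hence $b\cdot Hk\cdot Hj\cdot g=k$. So $\nx M\in\PP$.
\end{proof}

The next lemma is needed only for Corollary~\ref{C-mu}.

\begin{lemma}\label{L-sub}
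If $H$ preserves finite intersections, then well-founded coalgebras are
closed under subcoalgebras.
\end{lemma}

\begin{proof}
Let $n\colon(B,b)\to(A,a)$ be a subcoalgebra of a well-founded coalgebra, and
let $S$ be inductive in $(B,b)$. Let $\PP$ consist of the subcoalgebras $M$
of $A$ with $M\cap B\le S$. It contains the least subobject $0$, and it is
closed under unions of nonempty chains because these commute with pullbacks.
Suppose that $M\in\PP$ and that $x\colon X\to B$ satisfies
$n\cdot x\in\nx M$. Then $Hn\cdot b\cdot x=a\cdot n\cdot x\in HM$. As $H$
preserves the intersection $M\cap B$, we obtain $b\cdot x\in H(M\cap B)$.
Hence $b\cdot x\in HS$, and so $x\in S$. Thus $\nx M\in\PP$. By
Lemma~\ref{L-zorn} we have $A\in\PP$, which means $S=B$.
\end{proof}

\subsection{Initial algebras}\label{S-ini}

By Lambek's lemma, the following theorem is the precise form of~\eqref{main}.
It contains Theorems 2.38 and~2.46 of~\cite{AMMS}.

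\begin{theorem}\label{T-main}
Assume \textup{(S)} or \textup{(L)}. For a coalgebra $i\colon I\to HI$ the
following are equivalent:
\begin{itemize}
\item[(a)] $i$ is invertible and $(I,i^{-1})$ is an initial algebra;
\item[(b)] $(I,i)$ is a final well-founded coalgebra;
\item[(c)] $i$ is invertible and $(I,i)$ is well-founded.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(c). Let $m\colon S\to I$ be inductive. The morphism
$x=i^{-1}\cdot Hm$ satisfies $i\cdot x\in HS$, so it factors through $m$.
Thus $S$ is a subalgebra of the initial algebra. Initiality gives
$f\colon I\to S$ with $m\cdot f=\id$, so $m$ is invertible.

(b)$\Rightarrow$(c). By Corollary~\ref{C-closed} there is a homomorphism
$h\colon(HI,Hi)\to(I,i)$. Finality gives $h\cdot i=\id$, and then
$i\cdot h=Hh\cdot Hi=\id$.

(c)$\Rightarrow$(a),(b). Algebra homomorphisms out of $(I,i^{-1})$ are the
same as solutions of $(I,i)$. Coalgebra homomorphisms into $(I,i)$ are the
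same as solutions in $(I,i^{-1})$. Apply Theorem~\ref{T-set} or
Theorem~\ref{T-lfp}.
\end{proof}

\section{Well-pointed coalgebras}\label{S-wp}

We work with the same base categories as \cite[Section~3]{AMMS}. They include
$\Set$ and all varieties of algebras.

\begin{assumption}
In this section $\A$ is cocomplete, wellpowered and cowellpowered, and
$U\colon\A\to\Set$ is a faithful functor preserving (wide) intersections.
Over each set there is only a set of objects up to isomorphism
(\emph{fibre-smallness}), and each bijection $UA\to X$ lifts uniquely to an
isomorphism with domain $A$ (\emph{transport}). The endofunctor $H$ preserves
monomorphisms, except that for $\A=\Set$ and $U=\mathrm{Id}$ it may be
arbitrary.
\end{assumption}

Such a category has (strong epi, mono)-factorizations~\cite{AHS}. It also has
intersections: take the image of the coproduct of all lower bounds. By
diagonal fill-in, every homomorphism is a quotient followed by a
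subcoalgebra. For set functors this needs no hypothesis, since injections
with nonempty domain are preserved and empty maps are already monic.

\subsection{Simple coalgebras}

A coalgebra without proper quotients is called \emph{simple}. The following
properties are known, see Gumm~\cite{Gu} and \cite[Section~3.1]{AMMS}.

\begin{lemma}\label{L-simple}
Every coalgebra has a simple quotient. If $Z$ is simple, then
\begin{itemize}
\item[(1)] homomorphisms out of $Z$ are monic in $\A$;
\item[(2)] any two parallel homomorphisms into $Z$ are equal;
\item[(3)] subcoalgebras of $Z$ are simple.
\end{itemize}
\end{lemma}

\begin{proof}
The wide pushout $e$ of all quotients of a coalgebra is a quotient. If $q$ is
a quotient of its codomain, then $e=r\cdot q\cdot e$ for some $r$. Hence
$r\cdot q=\id$, and $q$ is invertible.

For (1), factorize the homomorphism. For (2), the coequalizer is a quotient
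of $Z$, so it is invertible. For (3), let $m\colon S\to Z$ be a subcoalgebra
and $q$ a quotient of $S$. The pushout of $q$ along $m$ is a quotient of $Z$,
so it is invertible. Then $m$ factors through $q$, so $q$ is monic and hence
invertible.
\end{proof}

\subsection{Well-pointed coalgebras}

\begin{definition}
A coalgebra $(A,a)$ with a point $x\in UA$ is \textbf{well-pointed} if it is
simple and no proper subcoalgebra contains $x$. Isomorphisms of pointed
coalgebras are required to preserve the point.
\end{definition}

\begin{definition}
A class $\K$ of coalgebras is \textbf{admissible} if it is closed under
coproducts, quotients and subcoalgebras, and each element $x$ of a member of
$\K$ lies in a least subcoalgebra $\gen x$. We regard $\gen x$ as pointed by
$x$. We write $T_\K$ for a collection of representatives of the isomorphism
classes of well-pointed coalgebras in~$\K$.
\end{definition}

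\begin{theorem}\label{T-wp}
An admissible class $\K$ has a final object $Z$ iff $T_\K$ is a set. In that
case $x\mapsto\gen x$ is a bijection $UZ\to T_\K$.
\end{theorem}

\begin{proof}
(a) Let $Z\in\K$ be any simple coalgebra. Each $\gen x$ is well-pointed, by
minimality and Lemma~\ref{L-simple}(3). By Lemma~\ref{L-simple}(2), an
isomorphism $\gen x\to\gen y$ commutes with the inclusions into $Z$, which
forces $x=y$. So $x\mapsto\gen x$ is an injection $UZ\to T_\K$.

(b) Let $Z$ be final in $\K$. Each quotient of $Z$ has a left inverse by
finality, so $Z$ is simple. If $(W,w,x)\in T_\K$, then the homomorphism
$f\colon W\to Z$ is monic by Lemma~\ref{L-simple}(1). No proper subcoalgebra
of $W$ contains $x$, so $f$ identifies $W$ with $\gen{Uf(x)}$. Thus the
injection of~(a) is a bijection, and $T_\K$ is a set.

(c) Let $T_\K$ be a set. By (a) and transport, each simple member of $\K$ is
isomorphic to one whose underlying set is a subset of $T_\K$. By
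fibre-smallness, the simple members therefore have a set of representatives.
Let $Z\in\K$ be a simple quotient of their coproduct. Every member of $\K$
maps to a simple quotient of itself, and from there to $Z$. This homomorphism
is unique by Lemma~\ref{L-simple}(2).
\end{proof}

\begin{remark}\label{R-structure}
By transport we may take $UZ=T_\K$, and the explicit formulas of \cite{AMMS}
follow. Let $a^+\colon(A,a)\to(Z,\tau)$ be the unique homomorphism from a
member of $\K$, and let $e\colon A\to\bar A$ be a simple quotient. Since
$\bar A\to Z$ is monic, we have
\[Ua^+(x)=\gen{Ue(x)}.\]
In particular $Ua^+(x)=(A,a,x)$ for $(A,a,x)\in T_\K$. As $a^+$ is a
homomorphism,
\[U\tau(A,a,x)=U(Ha^+\cdot a)(x).\]
If $\A$ is a variety, then $a^+$ also preserves operations. So an operation
$\sigma$ of $Z$ sends a family $(A_k,a_k,x_k)_{k<n}$ to
$a^+(\sigma(x_0,\dots,x_{n-1}))$, where $(A,a)=\coprod_{k<n}(A_k,a_k)$ and
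each $x_k$ is mapped into $A$ by its injection.

The maps $Ua^+$ determine $Z$. Indeed, suppose they all carry homomorphisms
into some $Z'\in\K$ with $UZ'=T_\K$. Then the identity of $T_\K$ carries a
homomorphism $f\colon Z\to Z'$. The homomorphism $g\colon Z'\to Z$ satisfies
$g\cdot f=\id$. Hence $Ug=\id$, and $f\cdot g=\id$ by faithfulness.
\end{remark}

\subsection{Final coalgebras and initial algebras}

The next two corollaries are Theorems 3.24 and~3.40 of~\cite{AMMS}.

\begin{corollary}\label{C-nu}
Let $H$ preserve intersections. A final coalgebra exists iff the well-pointed
coalgebras have a set of representatives, and then it is carried by that set.
\end{corollary}

\begin{proof}
The intersection of all subcoalgebras containing $x$ is a subcoalgebra
because $H$ preserves it, and it contains $x$ because $U$ preserves it. So
the class of all coalgebras is admissible.
\end{proof}

\begin{corollary}\label{C-mu}
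Let $\A$ be locally finitely presentable with a simple initial object, and
let $H$ preserve intersections. An initial algebra exists iff the
well-founded well-pointed coalgebras have a set of representatives, and then
it is carried by that set.
\end{corollary}

\begin{proof}
The subcoalgebras $\gen x$ exist as above. So the well-founded coalgebras
form an admissible class, by Corollary~\ref{C-closed} and Lemma~\ref{L-sub}.
Apply Theorems \ref{T-wp} and~\ref{T-main}.
\end{proof}

\begin{example}
For $HX=X^\Sigma\times\{0,1\}$ on $\Set$, the well-pointed coalgebras are the
minimal deterministic automata. The bijection of Theorem~\ref{T-wp} sends a
language to its minimal automaton.
\end{example}

\subsection{Initial iterative algebras}

Let $H$ be a finitary set functor. An algebra $(B,b)$ is \emph{iterative} if,
for each $e\colon X\to HX+B$ with $X$ finite, exactly one map
$s\colon X\to B$ satisfies $s=[b\cdot Hs,\id]\cdot e$. A coalgebra is
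\emph{locally finite} if it is a union of finite subcoalgebras. As in
\cite{AMMS}, we use the following theorem to connect the two notions: the
structure of the final locally finite coalgebra is invertible, and its
inverse is the initial iterative algebra \cite{AMV,Mi}. We then obtain
Theorem~3.55 of~\cite{AMMS}.

\begin{corollary}
For every finitary set functor, the initial iterative algebra is carried by
the finite well-pointed coalgebras, taken up to isomorphism.
\end{corollary}

\begin{proof}
We show that the locally finite coalgebras form an admissible class. They are
closed under coproducts and quotients, since images of subcoalgebras are
subcoalgebras.

If two subcoalgebras $S,S'$ of $(A,a)$ share an element $x$, then $S\cap S'$
is a subcoalgebra, by Trnkov\'a's argument. Indeed, let $r\colon A\to A$ fix
$S$ pointwise and send everything else to $x$, so that $r[S']=S\cap S'$. For
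$y\in S\cap S'$, the relation $a(y)\in HS$ gives $a(y)=Hr(a(y))$, and
$a(y)\in HS'$ gives $Hr(a(y))\in H(S\cap S')$.

Consequently, a finite subcoalgebra of least cardinality containing $x$ lies
in every subcoalgebra containing $x$. This provides $\gen x$, and it also
shows closure under subcoalgebras. Finally, a well-pointed coalgebra is
locally finite iff it is finite, and the finite coalgebras have a set of
representatives. Apply Theorem~\ref{T-wp}.
\end{proof}

\section{Conclusion}

For set functors, the identification of the initial algebra with the final
well-founded coalgebra needs no preservation property and no chains. It rests
on two elementary facts: the value of $Hh$ on $HS$ depends only on the values
of $h$ on $S$, and two compatible partial functions can be glued. Such gluing
is not available in a general locally finitely presentable category, and
there we used Zorn's lemma. The descriptions by well-pointed coalgebras all
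come from one bijection, which sends an element to the subcoalgebra that it
generates.

\end{document}
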